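\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Non-rigidity of time-flat surfaces]{Non-rigidity of time-flat surfaces in the Minkowski and Schwarzschild spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bray asked whether a time-flat surface in the Minkowski spacetime must lie in a hyperplane. We show that the answer is negative for closed embedded surfaces of every genus, including spheres. We also construct embedded codimension-2 submanifolds whose mean curvature direction is parallel and which lie in no hyperplane: tori in $\R^{3,1}$, and spheres in $\R^{n,1}$ for all $n\ge4$. Both results hold in the Schwarzschild spacetime as well, with time-slices in place of hyperplanes.
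\end{abstract}
\maketitle

\section{Introduction}

When the mean curvature vector $H$ of a spacelike 2-surface $\Sigma$ in a spacetime is spacelike, it singles out a frame of the normal bundle, and with it a connection one-form $\alpha_H$. The equation
\[ \dv\alpha_H=0 \]
plays two roles in the study of quasi-local mass. In the theory of Wang and Yau \cite{WY}, it makes an isometric embedding of $\Sigma$ into $\R^3$ a critical point of the quasi-local energy. Bray and Jauregui \cite{BJ} named its solutions \emph{time-flat} and proved that the Hawking mass is monotone along uniformly area expanding flows of such surfaces; see also \cite{BJM}. Every mean convex surface in a spacelike hyperplane of $\R^{3,1}$ is time-flat. Bray asked whether there are any other examples \cite[\S1]{CWW}.

One dimension lower, the equation describes curves of constant torsion. Closed nonplanar curves of this kind in $\R^3$ were found by Weiner \cite{Weiner}, and they exist in every knot type \cite{GR}. In $\R^{2,1}$, a simple closed time-flat curve is planar if it lies in a complete spacelike surface \cite{BJ2}.

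For surfaces, the closest earlier work is that of Chen, Wang and Wang \cite{CWW}. They proved the following for closed connected submanifolds.
\begin{itemize}
\item[(a)] An embedded mean convex hypersurface of $\R^n\subset\R^{n,1}$ has only trivial infinitesimal time-flat deformations.
\item[(b)] A 2-sphere in $\R^{3,1}$ with $\alpha_H=0$ lies in a hyperplane.
\item[(c)] An axially symmetric time-flat 2-sphere in $\R^{3,1}$ lies in a hyperplane.
\item[(d)] A star-shaped codimension-2 submanifold with $\alpha_H=0$ in the Schwarzschild spacetime lies in a time-slice if the mass is positive, and in a hyperplane if it is zero.
\end{itemize}
They expected that rigidity needs some global condition. Statements (b) and (c) leave open whether being an embedded sphere is such a condition. We show that it is not, and that no other genus does better.

Below, the Schwarzschild spacetime of mass $m\ge0$ is the region $r^{n-2}>2m$ of $\R\times\R^n$ with the metric
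\[ -\Big(1-\frac{2m}{r^{n-2}}\Big)dt^2+\Big(1-\frac{2m}{r^{n-2}}\Big)^{-1}dr^2+r^2g_{S^{n-1}}. \]
For $m=0$ we take all of $\R^{n,1}$.

\vskip10pt
\noindent{\bf Theorem \ref{thm_genus}.} {\it For every $g\ge0$ there is a smooth closed embedded time-flat surface of genus $g$ in $\R^{3,1}$ that lies in no hyperplane. For every $g\ge0$ and $m>0$ there is such a surface in the $(3+1)$-dimensional Schwarzschild spacetime of mass $m$ that lies in no time-slice.}
\vskip10pt

The second result concerns the stronger equation $\alpha_H=0$, in all dimensions.

\vskip10pt
\noindent{\bf Theorem \ref{thm_parallel}.} {\it Let $n\ge3$ and $m\ge0$. The $(n+1)$-dimensional Schwarzschild spacetime of mass $m$ contains a smooth closed embedded codimension-2 submanifold with spacelike mean curvature vector and $\alpha_H=0$ that lies in no time-slice, and in no hyperplane if $m=0$. It is an axially symmetric torus if $n=3$, and a sphere if $n\ge4$.}
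\vskip10pt

These theorems delimit (a)--(d). The condition $\alpha_H=0$ in (b) and the symmetry in (c) cannot be dropped, and neither can the spherical topology in either statement. Statement (b) fails in every higher dimension. Star-shapedness in (d) cannot be dropped for any $n$ or $m$. The proofs also show that (a) fails for immersed hypersurfaces. The surfaces of Theorem \ref{thm_genus} are not achronal. They therefore do not decide the rigidity conjecture of \cite[\S5]{BJ} for surfaces lying in a complete spacelike hypersurface, which we do not address.

All the examples are perturbations of immersed mean convex hypersurfaces of $\R^n$. We need a solution of the linearized equation that takes different values on the two sheets at every self-intersection, so that moving in the time direction pulls the sheets apart. For spheres in $\R^{3,1}$, (c) rules out an axially symmetric construction. We instead find a non-symmetric solution on a surface of revolution with a thin loop, and then deform the surface until the solution separates the sheets. The main tool is a formula for the dependence of the linearized operator on the hypersurface (Lemma \ref{lem_var}).

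Several ingredients come from elsewhere. The use of Reilly's formula is taken from \cite{MTX,CWW}. Symmetry-breaking modes on looped surfaces of revolution occur in the work of Mazzeo and Pacard on nodoids \cite{MP}. The $O(p)\times O(q)$ ansatz is that of Hsiang's constant mean curvature spheres \cite{Hsiang}, and the use of locally convex curves with regions of negative winding number goes back to \cite{Weiner}.

The linearized equation is studied in \S2, and \S3 passes from it to the nonlinear equation. In \S4 and \S5 we construct the looped surface. Theorem \ref{thm_genus} is proved in \S6 and Theorem \ref{thm_parallel} in \S7.

\section{Geometry of the linearized time-flat equation}

\begin{definition}
Let $\Sigma$ be a spacelike codimension-2 submanifold of a time-oriented $(n+1)$-dimensional spacetime, with nonzero spacelike mean curvature vector $H$. Let $e_n=-H/|H|$, and let $e_{n+1}$ be the future unit normal orthogonal to $e_n$. Set $\alpha_H=\langle \na e_n,e_{n+1}\rangle$. We call $\Sigma$ time-flat if $\dv\alpha_H=0$.
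\end{definition}

Let $Y:\Sigma\to\R^n$ be an immersed hypersurface with unit normal $\nu$ and shape operator $S=d\nu$. We always assume that it is \emph{mean convex}, that is, $h=\operatorname{tr}S>0$. For a function $f$ on $\Sigma$, put
\[ \theta_f=\frac{\Delta f}{h},\qquad A_f=\na^2f-\theta_fS,\qquad \beta_f=d\theta_f+S(\na f,\cdot),\qquad Lf=\dv\beta_f. \]
The tensor $A_f$ is trace-free, and the $\R^n$-valued function $V_f=\na f-\theta_f\nu$ satisfies
\begin{equation}\label{dV} df=V_f\cdot dY,\qquad dV_f=A_f-\beta_f\,\nu. \end{equation}
Hence, on a connected open set, $A_f$ and $\beta_f$ both vanish if and only if $f$ is \emph{affine}, that is, an affine function of $Y$.

For the immersion $(\varepsilon f,Y)$ into $\R^{n,1}$ we have $e_n=(-\varepsilon\theta_f,\nu)$ and $e_{n+1}=(1,\varepsilon V_f)$ up to $O(\varepsilon^2)$. Therefore
\begin{equation}\label{lin} \alpha_H=\varepsilon\beta_f+O(\varepsilon^2), \end{equation}
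and $L$ is the linearized operator of \cite{CWW}. By a \emph{solution} we mean a function with $Lf=0$. The associated symmetric form on a compact piece $\Sigma'$ with outward conormal $\mathbf n$ is
\begin{equation}\label{green}
Q_{\Sigma'}(f,G)=\int_{\Sigma'}\big(h\theta_f\theta_G-S(\na f,\na G)\big)=\int_{\Sigma'}G\,Lf+\int_{\pl\Sigma'}\big(\theta_f\,\pl_{\mathbf n}G-G\,\beta_f(\mathbf n)\big).
\end{equation}
We write $Q(f)$ for $Q(f,f)$.

Suppose that $\Sigma$ bounds a compact domain $\Omega$ with outward normal $\nu$, and let $U$ be the harmonic extension of $f\in H^2(\Sigma)$. Reilly's formula \cite{Reilly} states that
\[ \int_\Omega|D^2U|^2=-\int_\Sigma\big(2\Delta f\,\pl_\nu U+h(\pl_\nu U)^2+S(\na f,\na f)\big). \]
As in \cite{MTX,CWW}, it gives
\begin{equation}\label{reilly} Q_\Sigma(f)=\int_\Omega|D^2U|^2+\int_\Sigma h\,(\theta_f+\pl_\nu U)^2. \end{equation}

The dependence of $Q$ on $Y$ is governed by the pointwise pairing
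\[ E(f,G)=\langle A_f,A_G\rangle+2\langle\beta_f,\beta_G\rangle, \]
which does not change when affine functions are added to $f$ or $G$.

\begin{lem}\label{lem_var}
Vary $Y$ with compactly supported velocity $\dot Y$, keeping $f$ and $G$ fixed. If $f$ and $G$ are solutions near the support of $\dot Y$, then
\[ \delta Q(f,G)=\int_\Sigma(\dot Y\cdot\nu)\,E(f,G). \]
\end{lem}

\begin{proof}
A tangential variation is a reparametrization, and it contributes nothing because $f$ and $G$ are solutions. So let $\dot Y=u\nu$. The standard variation formulas give $\delta(d\mu)=uh\,d\mu$, $\delta h=-\Delta u-|S|^2u$, and
\begin{align*}
\delta(\Delta f)&=-2u\langle S,\na^2f\rangle-2S(\na u,\na f)-u\,\na h\cdot\na f+h\,\na u\cdot\na f,\\
\delta\big(S(\na f,\na f)\big)&=-\na^2u(\na f,\na f)-3u|S\na f|^2.
\end{align*}
Write $\theta=\theta_f$ and move all derivatives off $u$, using $\dv S=dh$ and $\operatorname{Ric}=hS-S^2$. For an arbitrary smooth $f$ this yields
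\begin{align*}
\delta\int h\theta^2&=\int u\big(4S(\na\theta,\na f)-2h\na\theta\cdot\na f-h^2\theta^2+2\theta\Delta\theta+2|\na\theta|^2+|S|^2\theta^2\big),\\
-\delta\int S(\na f,\na f)&=\int u\big(h^2\theta^2+|\na^2f|^2+2\theta\na h\cdot\na f+2h\na\theta\cdot\na f+2|S\na f|^2\big).
\end{align*}
Since $Lf=\Delta\theta+\na h\cdot\na f+\langle S,\na^2f\rangle$, the sum is $\int u\,(|A_f|^2+2|\beta_f|^2+2\theta Lf)$. The lemma follows by polarization.
\end{proof}

\section{From the linearized equation to time-flat submanifolds}

\begin{prop}\label{prop_lift}
Let $\Gamma\subset O(n)$ be a compact group acting on a closed connected manifold $\Sigma^{n-1}$. Let $Y:\Sigma\to\R^n\setminus\{0\}$ be an equivariant mean convex immersion, and let $f$ be an invariant solution. Assume that
\begin{itemize}
\item[(i)] $f$ is not affine, and $(f,Y):\Sigma\to\R\times\R^n$ is injective;
\item[(ii)] $E(f,G)\not\equiv0$ for every nonconstant invariant solution $G$.
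\end{itemize}
Then for every $m\ge0$ there is a smooth equivariant time-flat embedding of $\Sigma$ into the Schwarzschild spacetime of mass $m$. Its image lies in no time-slice, and in no hyperplane if $m=0$.
\end{prop}

\begin{proof}
The space $\mathcal K$ of invariant solutions is finite-dimensional, and $E(f,G)$ is invariant for $G\in\mathcal K$. By (ii) there is a finite-dimensional space $\cU$ of smooth invariant functions such that only constant $G\in\mathcal K$ satisfy $\int uE(f,G)=0$ for all $u\in\cU$.

Fix $0<\gamma<1$. For small $\varepsilon$, $m$ and $u\in\cU$, and invariant $\tau\in C^{4,\gamma}$ near $f$, consider the immersion $(\varepsilon\tau,Y+u\nu)$ in the metric of mass $m$. It is spacelike and has spacelike mean curvature vector. Define
\[ F(\varepsilon,m,\tau,u)=\varepsilon^{-1}(\dv\alpha_H)\,\frac{d\mu}{d\mu_Y}, \]
where $d\mu$ and $d\mu_Y$ are the volume elements of this immersion and of $Y$. The slice $t=0$ is totally geodesic, so $\alpha_H=0$ when $\varepsilon=0$. Hence $F$ extends smoothly to $\varepsilon=0$. It takes values in the invariant $C^{0,\gamma}$ functions of integral zero. By \eqref{lin}, $\int G\,F(0,0,\tau,u)\,d\mu_Y$ is the form $Q(\tau,G)$ of $Y+u\nu$.

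In particular $F(0,0,f,0)=0$. At this point the range of the derivative in $(\tau,u)$ contains the range of $L$, which is $\mathcal K^\perp$. By Lemma \ref{lem_var}, a function $G\in\mathcal K$ orthogonal to the whole range satisfies $\int uE(f,G)=0$ for all $u\in\cU$, so it is constant. The derivative is therefore onto, and its kernel is finite-dimensional. The implicit function theorem gives a zero $(\tau,u)$ near $(f,0)$ for all small $(\varepsilon,m)$.

Take $\varepsilon\neq0$. The function $\tau$ solves a fourth order elliptic equation with smooth coefficients, so it is smooth. By (i), $(f,Y)$ is an embedding and $1,f,Y^1,\dots,Y^n$ are linearly independent. Both properties are open, and both survive multiplication of the first component by $\varepsilon$. This proves the proposition for small $m\ge0$. All Schwarzschild spacetimes of positive mass are homothetic, which gives the remaining cases.
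\end{proof}

\section{Solutions on round cylinders and round spheres}

In \S\S4--6 we take $n=3$ and use cylindrical coordinates $(r,\phi,z)$. In \S\S4--5, \emph{invariant} means invariant under $x\mapsto-x$ and $y\mapsto-y$. On a surface of revolution an invariant function involves only the modes $\cos k\phi$ with $k$ even. We write $f^\perp$ for $f$ minus its average in $\phi$.

On the cylinder $r=1$ we have $L=\Delta^2+\pl_\phi^2$ and $Q(f)=\int\big((\Delta f)^2-f_\phi^2\big)$. An invariant solution in $H^2$ of a half-cylinder will be called \emph{decaying}. On $\{z\ge0\}$ it is a series in the functions
\begin{equation}\label{modes} e^{-\lambda z}\cos k\phi,\qquad \lambda=\sqrt{k^2+\iota k},\qquad \iota=\pm1,\quad k=2,4,6,\dots \end{equation}
The exponents $\lambda$ are distinct and at least $\sqrt2$. For invariant $v=v^\perp\in H^2_0$ we have $Q(v)\ge\frac34\int|\na^2v|^2\ge c\|v\|_{H^2}^2$. So for each invariant $f\in H^2$ near $z=0$ there is a unique decaying solution with the same Cauchy data (value and normal derivative) as $f^\perp$, and it depends boundedly on $f$.

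\begin{lem}\label{lem_cyl}
If $f$ and $G$ are nonzero decaying solutions, then $E(f,G)$ vanishes on no open set.
\end{lem}

\begin{proof}
The function \eqref{modes} has $\theta=\iota ke^{-\lambda z}\cos k\phi$, and
\[ (A_{zz},\beta_z)=(\lambda^2,-\iota k\lambda)\,e^{-\lambda z}\cos k\phi,\qquad (A_{z\phi},\beta_\phi)=(k\lambda,-\iota\lambda^2)\,e^{-\lambda z}\sin k\phi. \]
The pairing $E$ of two such functions is therefore
\[ 2\lambda\lambda'(\lambda\lambda'+\iota\iota'kk')\,e^{-(\lambda+\lambda')z}\cos\big((k-\iota\iota'k')\phi\big). \]
If the coefficient vanished we would have $(k+\iota)(k'+\iota')=kk'$, which is impossible by parity. Thus the most slowly decaying terms of $f$ and $G$ produce a nonzero leading term of $E(f,G)$ as $z\to\infty$. Since $E(f,G)$ is real analytic, the lemma follows.
\end{proof}

\begin{lem}\label{lem_sph}
Let $Z$ be the open band between two parallels of a round sphere centered on the $z$-axis, and let $C\subset Z$ be a parallel. Let $f$ be an invariant solution on $Z$ that is not affine. Let $G\in H^2(Z)$ be invariant, and suppose that $LG$ is a measure supported on $C$. If $E(f,G)=0$ on $Z\setminus C$, then $LG=0$.
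\end{lem}

\begin{proof}
Scale the radius to $1$. Use a stereographic coordinate $\zeta=|\zeta|e^{i\phi}$, in which the metric is $4\Lambda^{-2}|d\zeta|^2$ with $\Lambda=1+|\zeta|^2$. The relevant components of $A_G$ and $\beta_G$ are
\[ a=A_G(\pl_\zeta,\pl_\zeta)=G_{\zeta\zeta}+2\bar\zeta\Lambda^{-1}G_\zeta,\qquad b=\beta_G(\pl_\zeta)=\pl_\zeta\big(\tfrac12\Delta G+G\big). \]
Since $\Delta=\Lambda^2\pl_\zeta\pl_{\bar\zeta}$, they satisfy $\Lambda^2a_{\bar\zeta}=2b$ and $\Lambda^2b_{\bar\zeta}=LG$. Both are locally integrable, because $G\in H^2$ and $\Delta(\frac12\Delta G+G)$ is a measure. Define
\[ \omega_1^G=a-2\bar\zeta\Lambda^{-1}b,\qquad \omega_2^G=\zeta a+2\Lambda^{-1}b. \]
Then
\begin{equation}\label{dbar} \pl_{\bar\zeta}\omega_1^G=-2\bar\zeta\Lambda^{-3}LG,\qquad \pl_{\bar\zeta}\omega_2^G=2\Lambda^{-3}LG. \end{equation}
Define $\omega_j^f$ in the same way. From $|A|^2=\frac12\Lambda^4|a|^2$ and $|\beta|^2=\Lambda^2|b|^2$ we obtain
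\[ E(f,G)=\tfrac12\Lambda^3\operatorname{Re}\big(\omega_1^f\,\overline{\omega_1^G}+\omega_2^f\,\overline{\omega_2^G}\big). \]

On each of the two annuli of $Z\setminus C$, all four functions are holomorphic. By invariance they are real on the real axis, the $\omega_1$ are even, and the $\omega_2$ are odd. Expanding in the monomials $\zeta^k\bar\zeta^l$ and separating by parity, we find $\operatorname{Re}(\omega_j^f\overline{\omega_j^G})=0$ for $j=1$ and $j=2$ separately.

As $f$ is not affine, $\omega_j^f\not\equiv0$ for some $j$. For this $j$, the meromorphic function $\omega_j^G/\omega_j^f$ takes only imaginary values, so it is constant on each annulus. It is real on the real axis, so it is zero. Hence $\omega_j^G=0$ almost everywhere, and \eqref{dbar} gives $LG=0$.
\end{proof}

\section{A cylinder with a loop}

We describe the profile $(r(s),z(s))$ of a surface of revolution by an angle $\psi(s)$:
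\begin{equation}\label{profile} (r',z')=(\cos\psi,-\sin\psi),\qquad \nu=(\sin\psi,\cos\psi),\qquad h=\psi'+\frac{\sin\psi}{r}. \end{equation}
Fix a smooth profile with $\psi$ nondecreasing that comes down along $r=1$, where $\psi=\pi/2$, and ends with the arc $2\pi/3\le\psi\le3\pi/4$ of a circle of radius $R$ centered on the axis. To obtain one, start from the arc, continue $\psi$ backwards, and rescale. Its last point has $r=r_1=R/\sqrt2$.

For small $\delta>0$, continue the profile as follows. Let the curvature $\psi'$ rise smoothly from $1/R$ to $1/\delta$ while $\psi$ increases by $\delta^2$. Then keep $\psi'=1/\delta$ until $\psi=3\pi/2$. The added piece has length $O(\delta)$, and it ends at height $\delta/\sqrt2+O(\delta^2)$ above its starting point. Translate so that it ends on $z=0$, and complete the profile by reflection in $z=0$. This gives a smooth family of immersed mean convex cylinders $M_\delta$, $0<\delta\le\delta_0$, contained in $r\le1$.

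After leaving $r=1$, the first half of the profile is a graph over $r$. Apart from its endpoint it meets $z=0$ exactly once, transversally, at an interior point of the circular arc. So the only self-intersection of $M_\delta$ is a transversal crossing of two parallels $C_+$ and $C_-$, each of which lies in a band of a round sphere. For a function $f$ we define its \emph{jump}
\[ Jf=f|_{C_+}-f|_{C_-}, \]
a function of $\phi$.

Write $M=M_\delta$. Choose $z_0$ so that $M$ is the unit cylinder for $|z|\ge z_0-1$, and let $N=M\cap\{|z|\le z_0\}$. An invariant $f\in H^2(N)$ has a unique extension $\tilde f\in H^2_{\rm loc}(M)$ which on each end is a decaying solution plus a function $a+bz$. Set
\[ P_\infty(f)=Q_{M\setminus N}(\tilde f),\qquad \cQ=Q_N+P_\infty. \]
The form $P_\infty(f)$ depends only on the Cauchy data of $f^\perp$ on $\pl N$. For invariant test functions $v$ on $M$ we have $\cQ(f,v|_N)=Q_M(\tilde f,v)$. Thus $\cQ(f,\cdot)=0$ means that $\tilde f$ is a solution. By \eqref{green}, the functions $1$ and $z$ are in the kernels of $Q_N$ and $\cQ$.

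The form $\cQ$ is the sum of a coercive form and a compact one. Indeed,
\[ \cQ(f)=\int_M\frac{(\Delta\tilde f)^2}{h}-\int_NS(\na f,\na f)-\int_{M\setminus N}\tilde f_\phi^2. \]
By the interior elliptic estimate, the first term controls $\|f\|^2_{H^2(N)}$ up to compact terms. The second term is compact. So is the third, since the modes $k\ge K$ contribute at most $CK^{-2}\|f\|_{H^2(N)}^2$ to it.

\begin{lem}\label{lem_res}
There are $\delta\in(0,\delta_0)$, an even $\ell\ge2$, and a nonzero $f_*=F(s)\cos\ell\phi$ on $N$ that is even under the reflection in $z=0$ and satisfies $\cQ(f_*,\cdot)=0$.
\end{lem}

\begin{proof}
Let $\mu_\ell(\delta)$ be the minimum of $\cQ(f)/\|f\|^2_{L^2(N)}$ over functions of this form. It is attained and continuous in $\delta$. If it is zero, a minimizer lies in the kernel of $\cQ$, because different modes and parities are $\cQ$-orthogonal. So it suffices to find $\ell$ for which $\mu_\ell$ changes sign.

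Take $\delta=\delta_0$. Since $r\le1$, the $L^2(M)$ norms satisfy $\ell^2\|\tilde f\|^2\le\|\na\tilde f\|^2\le\|\tilde f\|\,\|\Delta\tilde f\|$. Hence $\|\na\tilde f\|\le\|\Delta\tilde f\|/\ell$, and $\mu_\ell(\delta_0)>0$ for large $\ell$.

For small $\delta$ we use the test function $f=U(r)\cos\ell\phi$, where
\[ U=\chi\varrho^\ell,\qquad \varrho(r)=\frac{R+\sqrt{R^2-r^2}}{r}, \]
and $\chi$ is a cutoff equal to $1$ for $r\le0.8R$ and to $0$ for $r\ge0.85R$. It is supported on the two spherical bands and the piece between them. On each band $\varrho e^{i\phi}$ is a stereographic coordinate, so $f$ is harmonic where $\chi=1$. The contribution of the bands to $\cQ(f)$ is therefore at most
\[ C\ell^4\varrho(0.8R)^{2\ell}-c\,\varrho(0.75R)^{2\ell}. \]
This is independent of $\delta$, and it is negative for large $\ell$ because $\varrho$ is decreasing. Fix $\ell$ large enough for this and for $\mu_\ell(\delta_0)>0$.

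On the added piece, $h=\psi'+O(1)$ is bounded below, and $\Delta f=-h\,U_r\sin\psi\cos\ell\phi+O(1)$. Hence
\[ h\theta_f^2-S(\na f,\na f)=\psi'\,U_r^2(\sin^2\psi-\cos^2\psi)\cos^2\ell\phi+O(1). \]
As $\delta\to0$, the contribution of this piece, and that of its mirror image, tends to
\[ \pi r_1U_r(r_1)^2\int_{3\pi/4}^{3\pi/2}(\sin^2\psi-\cos^2\psi)\,d\psi=-\frac\pi2r_1U_r(r_1)^2<0. \]
So $\mu_\ell(\delta)<0$ for small $\delta$.
\end{proof}

Fix $\delta$ and $f_*$ as in the lemma. By uniqueness for ordinary differential equations, $\tilde f_*$ is not affine on any open set. Since $f_*$ is even, $Jf_*=0$. We now deform $N$ to make the jump positive.

Let $\cH$ be the space of invariant $f\in H^2(N)$ whose Cauchy data on the lower boundary circle have average zero. It is a complement of $\operatorname{span}\{1,z\}$ and contains $f_*$. Let $\cU_\infty$ be the space of smooth invariant functions with compact support in $N\setminus(\pl N\cup C_+\cup C_-)$.

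For small $u$ in a finite-dimensional subspace of $\cU_\infty$, let $N_u$ be the normal graph of $u$ over $N$, with functions on it regarded as functions on $N$. It is mean convex, it agrees with $N$ near $\pl N$, and its only self-intersection is still the crossing of $C_+$ and $C_-$. Its coordinate function $z$ is in the kernels of $Q_{N_u}$, $P_\infty$ and $J$. Define
\[ \Phi(f,u)=(Q_{N_u}+P_\infty)(f,\cdot)\in\cH^*. \]

\begin{prop}\label{prop_model}
There are a finite-dimensional $\cU\subset\cU_\infty$ and a point $(f_1,u_1)\in\cH\times\cU$, with $u_1$ as small as we wish, at which $\Phi=0$, $d\Phi$ is onto, and $Jf_1>0$ everywhere.
\end{prop}

\begin{proof}
Let $\mathcal D:\cH\times\cU_\infty\to\cH^*$ be the derivative of $\Phi$ at $(f_*,0)$. We claim that if $G\in\cH$ and an invariant finite signed measure $\mu$ on the circle satisfy
\begin{equation}\label{dual} \mathcal D(v,u)(G)=\int Jv\,d\mu\qquad\text{for all }(v,u), \end{equation}
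then $\mu=0$ and $G=0$.

Taking $u=0$ gives $\cQ(v,G)=\int Jv\,d\mu$ for $v\in\cH$, and this also holds for $v=1$ and $v=z$. So $L\tilde G$ is the measure $\mu$ on $C_+$ together with $-\mu$ on $C_-$. Taking $v=0$ and using Lemma \ref{lem_var}, we get $E(f_*,G)=0$ on $N\setminus(C_+\cup C_-)$. Lemma \ref{lem_sph} then gives $\mu=0$.

Now $\tilde f_*$ and $\tilde G$ are decaying solutions on the half-cylinder $z\le1-z_0$, and $E(\tilde f_*,\tilde G)$ vanishes on an open part of it. By Lemma \ref{lem_cyl}, $\tilde G=0$ there. Each mode of $\tilde G$ solves a linear ordinary differential equation on $M$, so $G=0$. This proves the claim.

The range of $\mathcal D$ contains that of the Fredholm operator $\cQ$. By the claim with $\mu=0$, it has no nonzero annihilator. Hence $\mathcal D$ is onto, and it remains so on $\cH\times\cU$ for some finite-dimensional $\cU$.

Suppose that no $(v,u)\in\ker\mathcal D$ has $Jv>0$ everywhere. Recall that $J$ maps $\cH$ boundedly into the continuous functions. By the Hahn--Banach theorem there is an invariant measure $\mu\ne0$ with $\int Jv\,d\mu=0$ on $\ker\mathcal D$. The functional $(v,u)\mapsto\int Jv\,d\mu$ then factors through $\mathcal D$. The resulting functional on $\cH^*$ is bounded, by the open mapping theorem on $\cH\times\cU$. So \eqref{dual} holds for some $G\in\cH$, which contradicts the claim.

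Choose $(v,u)\in\ker\mathcal D$ with $Jv>0$, and enlarge $\cU$ to contain $u$. By the implicit function theorem there is a curve $(f_t,u_t)$ of zeros of $\Phi$ through $(f_*,0)$ with velocity $(v,u)$. Since $Jf_t=tJv+o(t)$ uniformly, any small $t>0$ gives the required point.
\end{proof}

\section{Time-flat surfaces of every genus}

\begin{theorem}\label{thm_genus}
For every $g\ge0$ there is a smooth closed embedded time-flat surface of genus $g$ in $\R^{3,1}$ that lies in no hyperplane. For every $g\ge0$ and $m>0$ there is such a surface in the $(3+1)$-dimensional Schwarzschild spacetime of mass $m$ that lies in no time-slice.
\end{theorem}

\begin{proof}
Let $\Gamma$ be generated by the reflections in the three coordinate planes. Functions on the closed surfaces below are $\Gamma$-invariant, and functions on $N$ are invariant in the sense of \S4.

\emph{Step 1: the closed surfaces.} Join each of the points $(0,0,\pm1)$ by segments to $g+1$ points of the $x$-axis placed symmetrically about the origin. Add the two rays $\{\pm z\ge1\}$ of the $z$-axis. Replace the vertices of this graph by small equal spheres and the edges by thin round tubes, attached by identical rotationally symmetric mean convex necks.

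Such necks are standard (compare \cite{LM}), and can be made as follows. By \eqref{profile}, $rh=d(r\sin\psi)/dr$, and $r\sin\psi=r^2$ on the unit sphere. For small $\rho$, replace $r^2$ on $[\rho^2,2\rho]$ by a function with derivative in $(0,1)$ that equals $\rho^2$ at $r=\rho^2$. The profile then becomes vertical at $r=\rho^2$, with $-1/r<\psi'<0$. Just before this point, let $\psi'$ increase smoothly to $0$ as $\psi$ reaches $\pi/2$.

After a dilation we have a $\Gamma$-invariant embedded mean convex surface of genus $g$ that misses the origin and has two ends on the cylinder $r=1$. Truncate the ends. To the upper one attach, in order, a unit cylinder of length $T$, a translate of $N_u$, another unit cylinder of length $T$, and a fixed smooth convex rotationally symmetric cap. Attach the mirror image to the lower one. This gives a closed immersed mean convex surface $\Sigma$ of genus $g$. Its only self-intersections are the crossing circles in the two copies of $N_u$.

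\emph{Step 2: the part outside the loops.} Let $W\subset\Sigma$ be the closure of the complement of the two copies of $N_u$. It consists of a middle component and two capped components, and contains four tubes of length $T$. Let $\cV$ consist of the $v\in H^2(W)$ for which $v^\perp$ has zero Cauchy data on $\pl W$.

Close each component of $W$ with convex caps, obtaining embedded mean convex surfaces. A function $v\in\cV$ extends over each new cap as a function $a+bz$, and by \eqref{green} this does not change $Q$. So \eqref{reilly} gives $Q_W(v)\ge0$, with equality only if $v$ is affine on each component. Such functions have the form $a+bz$ there, and they are $Q_W$-orthogonal to all of $H^2(W)$.

Formula \eqref{reilly} also gives
\begin{equation}\label{band} \|v^\perp\|_{L^2(Z)}^2\le C\,Q_W(v) \end{equation}
for every band $Z$ of length one in the tubes, with $C$ independent of $T$. To see this, apply the Poincar\'e and trace inequalities to the harmonic extension on the solid cylinder spanned by $Z$. They bound the $L^2(Z)$ distance from $v$ to the affine functions, and $v^\perp$ is orthogonal both to these and to the average of $v$.

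On $\cV$ the form $Q_W$ is coercive up to compact terms, by the elliptic estimate on the closed-up components. Being nonnegative, it is coercive modulo its null space. Hence, for $f\in H^2(N)$, the form $Q_W$ attains its minimum among all $F$ such that $F^\perp$ and $f^\perp$ have the same Cauchy data on $\pl N$. Call this minimum $2P_T(f)$. It is a quadratic form in $f$. We claim that, for $T\ge2$,
\begin{equation}\label{conv} |P_T(f)-P_\infty(f)|\le Ce^{-T}\|f\|_{H^2(N)}^2. \end{equation}

Let $F_0$ be the decaying solution determined by $f^\perp$ on each tube, cut off in the band of length one farthest from $N_u$ and extended by zero. Since the exponents in \eqref{modes} exceed $1$, we have $Q_W(F_0)=2P_\infty(f)+O(e^{-T})\|f\|^2$. Every competitor is $F_0+v$ with $v\in\cV$. The cross term $Q_W(F_0,v)$ is the integral of $v^\perp LF_0$ over the four cutoff bands. By \eqref{band} it is at most $Ce^{-T}\|f\|\,Q_W(v)^{1/2}$ in absolute value. Minimizing over $v$ proves \eqref{conv}.

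\emph{Step 3: a solution that separates the sheets.} Let
\[ \Phi_T(f,u)=(Q_{N_u}+P_T)(f,\cdot)\in\cH^*. \]
By \eqref{conv}, $\Phi_T\to\Phi$ in $C^1$ near the point $(f_1,u_1)$ of Proposition \ref{prop_model}. So for large $T$ there is a nearby zero $(f,u)$ of $\Phi_T$ at which $d\Phi_T$ is onto and $Jf>0$. Fix this $T$ and $u$, and let $Y:\Sigma\to\R^3$ be the corresponding immersion.

If $G\in H^2(\Sigma)$ restricts to a minimizer on $W$, then $G|_W$ is $Q_W$-orthogonal to $\cV$. Therefore
\begin{equation}\label{schur} Q_\Sigma(G,v)=2(Q_{N_u}+P_T)(G|_N,v|_N)\qquad\text{for all }v\in H^2(\Sigma). \end{equation}
Let $F$ be a minimizer for $f$. Add a function $a+bz$ to $f$ so that its Cauchy data match those of $F$ on the middle component. Then add such a function to $F$ on the upper capped component so that the data match there too, and reflect in $z=0$. We obtain $\hat f\in H^2(\Sigma)$. The form $Q_{N_u}+P_T$ has $1$ and $z$ in its kernel, so \eqref{schur} gives $L\hat f=0$. The jump of $\hat f$ is $Jf>0$ on both crossing circles. Thus $\hat f$ satisfies hypothesis (i) of Proposition \ref{prop_lift}.

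\emph{Step 4: hypothesis (ii).} Let $G$ be an invariant solution on $\Sigma$ with $E(\hat f,G)\equiv0$. After adding affine functions on the capped components, any $v\in\cV$ extends to $\Sigma$ by functions $a+bz$ on the two copies of $N_u$. These affine functions contribute nothing to $Q_\Sigma(G,\cdot)$, so $Q_W(G,v)=0$. Thus $G|_W$ is a minimizer, and \eqref{schur} shows that $G|_N$ is in the kernel of $Q_{N_u}+P_T$.

Write $G|_N=G_1+a+bz$ with $G_1\in\cH$. Then $E(f,G_1)=0$, so by Lemma \ref{lem_var} the function $G_1$ annihilates the range of $d\Phi_T$. Hence $G_1=0$. It follows that $G|_W\in\cV$ and $Q_W(G)=0$, so $G$ is affine on each component of $W$. On the middle component $\Gamma$-invariance makes it constant. Matching Cauchy data, we conclude that $G$ is constant on $\Sigma$.

Proposition \ref{prop_lift} now gives the theorem.
\end{proof}

\begin{remark}
In $\R^{3,1}$ these surfaces can be taken arbitrarily $C^4$-close to the immersed surface $Y$ in the slice $t=0$. Transversal self-intersections persist under perturbation, so each of them meets some line $\R\times\{x\}$ twice. In particular they are not achronal.
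\end{remark}

\section{Codimension-2 submanifolds with $\alpha_H=0$}

\begin{theorem}\label{thm_parallel}
Let $n\ge3$ and $m\ge0$. The $(n+1)$-dimensional Schwarzschild spacetime of mass $m$ contains a smooth closed embedded codimension-2 submanifold with spacelike mean curvature vector and $\alpha_H=0$ that lies in no time-slice, and in no hyperplane if $m=0$. It is an axially symmetric torus if $n=3$, and a sphere if $n\ge4$.
\end{theorem}

\begin{proof}
Let $\Gamma=O(p)\times O(q)$, where $(p,q)=(2,1)$ if $n=3$ and $(p,q)=(n-2,2)$ if $n\ge4$. A curve $c=(x,y)$ in the first quadrant generates the hypersurface $Y=(x\xi,y\eta)$, with $\xi\in S^{p-1}$ and $\eta\in S^{q-1}$.

Let $c_0$ be the upper half of the unit circle centered at $(3,0)$ if $n=3$, and the quarter of the unit circle from $(1,0)$ to $(0,1)$ if $n\ge4$. Both are traversed counterclockwise. We consider immersed curves that agree with $c_0$ near both ends and otherwise stay in the open quadrant. They generate tori if $n=3$ and spheres if $n\ge4$.

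Identify the plane with $\mathbb C$, use arclength, and put
\[ \nu=-ic',\qquad w=x^{p-1}y^{q-1},\qquad b=\na\log w. \]
If $\kappa$ is the curvature of $c$, then $h=\kappa+b\cdot\nu$, which is positive for $c_0$.

For an invariant metric, an invariant divergence-free one-form has the same flux through all orbits. This flux is zero, as one sees at the initial end: the orbit collapses there if $q=2$, and it is fixed by a reflection if $q=1$. So the form vanishes. Hence an invariant time-flat submanifold has $\alpha_H=0$, and it suffices to verify the hypotheses of Proposition \ref{prop_lift}.

\emph{Step 1: invariant solutions.} For the same reason, an invariant solution has $\beta_f=0$. Write $V_f=(V_1\xi,V_2\eta)$ and $V=(V_1,V_2)$. By \eqref{dV}, invariant solutions modulo constants correspond, through $f'=V\cdot c'$, to the solutions of
\begin{equation}\label{ode} V'=a\,c',\qquad a=-b(c)\cdot V, \end{equation}
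for which $(V_1\xi,V_2\eta)$ is smooth at both ends.

At each end the smooth solutions form a line. For $q=1$ it is given by $V_2=0$. For $q=2$ the end is a regular singular point with exponents $0$ and $1-q$, or $0$ and $1-p$, and the line is that of the analytic solution. Let $V^-$ and $V^+$ span the lines for the initial and final ends, normalized near those ends independently of $c$. By \eqref{ode},
\[ D(c)=w\,V^-\wedge V^+ \]
is constant along $c$. A nonconstant invariant solution $f$ exists exactly when $D(c)=0$, and it is then unique up to scaling and adding a constant.

Take $V=V^-$, and let $B=-(\na b)V-ab$, so that $a'=B\cdot c'$. Then
\[ V\cdot B=a^2+(p-1)\frac{V_1^2}{x^2}+(q-1)\frac{V_2^2}{y^2}=|A_f|^2>0. \]
For $q=1$ the strict inequality holds because $V_1$ is a nonzero multiple of $1/x$. So whenever $D(c)=0$, the solution $f$ is not affine and hypothesis (ii) holds.

Now vary $c$ with velocity $\dot c$ supported in the interior, and put $u=\dot c\cdot\nu$ and $Z=\dot V-a\dot c$. Differentiating \eqref{ode} gives
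\begin{equation}\label{Z} Z'=-(b\cdot Z)\,c'+u\,iB,\qquad (w\,V\wedge Z)'=w\,|A_f|^2u. \end{equation}
In particular, if $D(c)=0$, then every nonzero variation with $u\ge0$ changes $D$ to first order.

\emph{Step 2: a mean convex curve with $D=0$.} The closed curve $\gamma(t)=e^{-it}+\frac23e^{2it}$ has positive curvature, since $\operatorname{Im}(\overline{\gamma'}\gamma'')=\frac{23}9-\frac43\cos3t$. Its signed area is $-\pi/9$. At an interior point $P$ of $c_0$, insert a copy of $\rho\gamma$ that starts tangent to $c_0$, and traverse it $K$ times. For $\rho\le\rho_0$ small, $h$ remains positive. Transport by \eqref{ode} once around this loop is
\[ V\longmapsto V+\oint a\,dc=V-\frac\pi9\rho^2\,iB+O(\rho^3)|V|, \]
with $B$ evaluated at $P$.

If $n\ge4$, then $V\cdot B$ is a positive definite form in $V$. So for $\rho=\rho_0$ one circuit turns every vector clockwise by at least a fixed positive angle. For large $K$, the vector $V^-$ at the exit from the loops makes more than a full turn as $\rho$ increases from $0$ to $\rho_0$. Thus $D$ takes both signs.

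If $n=3$, normalize $V_1^\pm=1/x$. Then $D(c)=\int_cx^{-2}dy$, which is negative for $c_0$ by Green's theorem. Each circuit adds $\frac{2\pi}9x(P)^{-3}\rho^2+O(\rho^3)$. So again $D$ takes both signs when $K$ is large.

Smooth the two jumps of curvature, continuously in $\rho$ on a compact interval where $D$ changes sign. This can be done with $h>0$ and with an arbitrarily small change in $C^1$, hence in $D$. The intermediate value theorem gives a smooth mean convex curve with $D(c)=0$.

\emph{Step 3: separating the sheets.} Fix a short interior arc $I$ near the final end, lying after all double points and away from the rest of the curve. By \eqref{Z}, after any small perturbation of $c$ before $I$, we can restore $D=0$ by a small bump in $I$. The bump creates no double points and does not affect $V=V^-$ before $I$. So we may perturb freely before $I$.

First arrange that $c$ has finitely many double points, all transversal. Let $c(s_1)=c(s_2)$, with $s_1<s_2$, be one of them, and put
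\[ \jmath=f(s_2)-f(s_1)=\int_{s_1}^{s_2}V\cdot c'\,ds. \]
We show that a small perturbation makes $\jmath\ne0$.

By \eqref{Z}, a bump between $s_1$ and $s_2$ changes $V(s_2)$ but not $V(s_1)$. So we may assume that these vectors differ. By transversality, $(V(s_2)-V(s_1))\cdot c'(s_k)\ne0$ for some $k\in\{1,2\}$. Take $\dot c=\chi\,c'(s_k)$, where $0\le\chi\le1$ equals $1$ at the other parameter $s_{3-k}$ and is supported within distance $\epsilon$ of it. The crossing point then moves with velocity $c'(s_k)$. Integration by parts gives
\[ \frac{d\jmath}{dt}=\big(V(s_2)-V(s_1)\big)\cdot c'(s_k)+\int_{s_1}^{s_2}Z\cdot c'\,ds, \]
where $t$ is the parameter of the variation. By \eqref{Z} we have $Z=O(\epsilon)$, so this derivative is nonzero for small $\epsilon$.

The condition $\jmath\ne0$ is open, so we can impose it at all the double points in turn. Then $(f,Y)$ is injective, and Proposition \ref{prop_lift} applies.
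\end{proof}

\end{document}
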